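\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tube}{Tube}
\DeclareMathOperator{\DHR}{DHR}
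\DeclareMathOperator{\Cpt}{Cpt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\diam}{diam}

\title{Compactification of fusion spin chains by twisted commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Tube algebra of a fusion spin chain on a ring of $k$ sites is
the quotient of the infinite-volume algebra by commutators twisted by the
$k$-step translation. The same quotient compactifies DHR bimodules.
A dimension count then gives a short proof of Ikeda's obstruction to implementing
symmetries of the Drinfeld center by quantum cellular automata, with a bound on
$k$ that does not involve the spread.
\end{abstract}

\tableofcontents

\section{Introduction}
In the algebraic approach to quantum theory, a system is specified by the
observables available in each bounded region \cite{Haa96}.
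On a lattice, the natural symmetries of this data are the automorphisms that
enlarge supports by a bounded amount, known as quantum cellular automata (QCA)
\cite{SW04}.
When only symmetric observables are retained, they include dualities of
Kramers-Wannier type \cite{JSW24}.

The basic models in one dimension are the \textit{fusion spin chains}
$\caA(\caC,X)$, built from a unitary fusion category $\caC$ and an object $X$.
Jones identified their category of DHR bimodules with the Drinfeld center
$\caZ(\caC)$, so that each QCA $\alpha$ determines a braided autoequivalence
$\DHR(\alpha)$ of $\caZ(\caC)$ \cite{Jon24}.
Ikeda found a constraint on the autoequivalences that occur
\cite[Theorem 4.8, Corollary 4.9]{Ike25}.
Suppose that $X^{\otimes n}$ contains every simple object and that $\alpha$ is
translation-equivariant with spread $s$.
Then $\DHR(\alpha)$ fixes the induced object $I(X^{\otimes k})$, up to tensoring
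with an invertible object, whenever $k>\max\{14n+4s,\,6n+12s\}$.

Ikeda's proof, the only one we know of, transfers $\alpha$ to a ring of $k$ sites,
where the observables form the Tube algebra.
Most of the work lies in this transfer.
The Tube algebra is presented by local generators and relations, the dependence
of the presentation on several length scales is controlled, and a separate
monoidal functor is built to transfer the bimodules.
This suggests the following problem.

\begin{question}\label{q:intrinsic}
Can the Tube algebra and its bimodules be obtained from the infinite chain
without choosing local generators?
\end{question}

Our first result is that they can (Theorem \ref{thm:wrap}).
If $\tau$ is the translation, then for every $k\ge1$
\begin{equation}\label{eq:intro}
  \Tube_\caC(X^{\otimes k})\cong
  \caA\big/\operatorname{span}\{ab-b\,\tau^k(a)\},
\end{equation}
where two classes are multiplied by translating their representatives far apart.
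The same formula applies with $b$ in a DHR bimodule.
Only the multiplication and $\tau^k$ appear on the right-hand side, so an
automorphism commuting with $\tau^k$ visibly induces an automorphism
$\Tube^k(\alpha)$.

Our second result is Ikeda's obstruction, in a wider range.
It follows from the first by comparing the sizes of matrix blocks.

\begin{mainthm}
Let $k\ge n$, let $\alpha$ be a QCA of $\caA(\caC,X)$ commuting with $\tau^k$,
and put $E=\caZ(\caC)(I(X^{\otimes k})\to-)$.
Then there is $L\in\Inv(\caZ(\caC))$ such that
\[
  \Tube^k(\alpha^{-1})^*\circ E\cong E\circ\big(L\otimes\DHR(\alpha)(-)\big),
  \qquad
  I(X^{\otimes k})\cong L\otimes\DHR(\alpha)\big(I(X^{\otimes k})\big).
\]
\end{mainthm}

The proof uses no result of \cite{Ike25}.
Its inputs are the standard description of $I$ and Jones's theorem, which is
needed already to state the result.
It requires no presentation of $\caA$, no module categories, and only the action
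of $\DHR(\alpha)$ on objects.

The statement, and the plan of comparing bimodules over the Tube algebra, are due
to Ikeda.
For tensor product chains, the passage of a QCA to a large ring goes back to the
wrapping lemma of \cite{SW04}.
The quotient \eqref{eq:intro} is a zeroth twisted Hochschild homology; for
twisted traces and their relation to annular categories, see \cite{BPW19}.
Multiplying classes by shifting them apart has a precedent in the ring that
Killough and Putnam attach to a shift of finite type \cite{KP12}.
We have not found the identification \eqref{eq:intro} in the literature.

In Section \ref{sec:prelim}, we fix conventions and record the usual calculus of
tubes.
In Section \ref{sec:wrap}, we prove \eqref{eq:intro}, and in Section
\ref{subsec:obstruction} we deduce the obstruction.
Section \ref{subsec:presentation} is not needed for this proof.
There we use \eqref{eq:intro} to recover Ikeda's presentation of the Tube algebra
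as well.
We work only over $\ZZ$, and do not treat the construction for general metric
spaces in \cite[Section 3]{Ike25}.

\section{Preliminary conventions, definitions, and facts}\label{sec:prelim}
Let $\caC$ be a strict unitary fusion category with its spherical structure
\cite{EGNO15}.
We often omit $\otimes$ between objects.
The right partial trace $\tr_S:\caC(RS\to R'S)\to\caC(R\to R')$ is formed with
$\coev_S:\one\to S\bar S$ and $\ev_S:S\bar S\to\one$.
It is cyclic in $S$, and $\tr_S\tr_{S'}=\tr_{SS'}$.

The center $\caZ=\caZ(\caC)$ is a ribbon fusion category \cite{Mug03}.
An object $W\in\caZ$ has a unitary half-braiding $\sigma_{W,S}:WS\to SW$,
natural in $S\in\caC$, with
\begin{equation}\label{eq:hexagon}
  \sigma_{W,SS'}=(1_S\otimes\sigma_{W,S'})(\sigma_{W,S}\otimes1_{S'}),\qquad
  \sigma_{WZ,S}=(\sigma_{W,S}\otimes1_Z)(1_W\otimes\sigma_{Z,S}).
\end{equation}
Its twist $\theta_W$ satisfies $\theta_W^{-1}=\tr_W(\sigma_{W,W}^{-1})$.

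\subsection{Fusion Spin Chains and DHR Bimodules}
Fix $X\in\caC$ and $n\ge1$ such that $X^n$ contains every simple object.
Then so does $X^l$ for all $l\ge n$: given a simple $c$, any simple summand $c'$
of $c\bar X$ satisfies $c\subseteq c'X$.

\begin{definition}[\cite{Jon24}]
The \underline{fusion spin chain} $\caA=\caA(\caC,X)$ is the union of the
algebras $\caA_J=\End_\caC(X^{\#J})$ over finite intervals $J\subseteq\ZZ$, with
inclusions given by tensoring with identities.
For any $U\subseteq\ZZ$, the algebra $\caA_U$ is generated by the $\caA_J$ with
$J\subseteq U$.
The translation by one site to the right is $\tau$.
A \underline{QCA} is a $*$-automorphism $\alpha$ for which there is $s\ge0$ with
$\alpha^{\pm1}(\caA_J)\subseteq\caA_{J^{+s}}$ for all $J$, where $J^{+s}$ is the
$s$-neighborhood of $J$.

For $Z\in\caZ$, the $\caA$-bimodule $M(Z)$ is the union of the spaces
\[
  M(Z)_J=\caC(X^{\#J}\to X^{\#J}Z),\qquad
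  a\xi b=(a\otimes1_Z)\circ\xi\circ b,\qquad
  \langle\xi,\eta\rangle=\xi^*\circ\eta .
\]
Adding a site on the left sends $\xi$ to $1_X\otimes\xi$, and adding one on the
right sends it to $(1\otimes\sigma_{Z,X})(\xi\otimes1_X)$.\footnote{In
\cite{Jon24,Ike25} the $Z$ strand stays at a fixed position. We have moved it to
the right end with the half-braiding.}
In particular, $M(\one)=\caA$.
We call $\xi$ \underline{supported} in $U$ if $\xi\in M(Z)_J$ for some
$J\subseteq U$.
\end{definition}

We use the following theorem, in which bars denote norm completions.

\begin{theorem}[{\cite[Theorem C]{Jon24}; see also \cite[Theorem 2.14]{BJ26}}]
\label{thm:jones}
The functor $Z\mapsto\overline{M(Z)}$ is an equivalence from $\caZ$ to the
category of DHR bimodules of $\overline{\caA}$.
Moreover, weak algebraic Haag duality holds; in particular, an element of
$\overline{\caA}$ that commutes with $\caA_{J^c}$ for a finite interval $J$ lies
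in $\caA$.
\end{theorem}

The functor $\DHR(\alpha)$ twists both actions on a bimodule by $\alpha^{-1}$.
We regard it as an autoequivalence of $\caZ$ through this theorem.
The next lemma removes the completions from its definition.

\begin{lemma}\label{lem:u}
Let $\alpha$ be a QCA and $F=\DHR(\alpha)$.
For each $Z\in\caZ$, there is a linear bijection $u:M(Z)\to M(FZ)$ with
$u(a\xi b)=\alpha(a)u(\xi)\alpha(b)$.
\end{lemma}
\begin{proof}
By the definition of $F$, such a bijection exists between the completions.
Call a vector \textit{local} if it commutes with $\caA_{J^c}$ for some finite
interval $J$.
Bounded spread implies that $u$ and $u^{-1}$ preserve local vectors, so it
suffices to show that the local vectors of $\overline{M(Z)}$ are exactly $M(Z)$.

Elements of $M(Z)_J$ commute with $\caA_{J^c}$ by naturality of $\sigma$.
Conversely, let $\xi$ commute with $\caA_{J^c}$, where we may assume $\#J\ge n$.
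Since $X^{\#J}$ contains every simple object, there are finitely many
$b_i\in M(Z)_J$ with $\sum_ib_ib_i^*=1$.
Then $\xi=\sum_ib_i\langle b_i,\xi\rangle$.
Each coefficient $\langle b_i,\xi\rangle$ commutes with $\caA_{J^c}$, so it lies
in $\caA$ by Theorem \ref{thm:jones}.
\end{proof}

\subsection{Properties of the Tube Algebra}
Fix $k\ge1$ and put $Y=X^k$.
Recall that the forgetful functor $\caZ\to\caC$ has a left adjoint $I$, and that
\[
  P:=I(Y)=\bigoplus_{c\in\Irr(\caC)}c\,Y\bar c .
\]
With a suitable normalization of the summands, the adjunction
$\caC(Y\to W)\cong\caZ(P\to W)$ sends $f$ to the morphism $\tilde f$ with
components
\begin{equation}\label{eq:adjunction}
  \tilde f_c=(1_W\otimes\ev_c)\circ
  \big(\sigma_{W,c}^{-1}(1_c\otimes f)\otimes1_{\bar c}\big);
\end{equation}
see \cite[Theorem 2.3]{KB10}.

\begin{definition}
The \underline{Tube algebra} \cite{Ocn94} is
$\caT=\Tube_\caC(X^{\otimes k})=\End_\caZ(P)$.
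For $Z\in\caZ$, let $H(Z)=\caZ(P\to PZ)$.
For $h\in H(Z)$ and $h'\in H(Z')$, let $h'h=(h'\otimes1_Z)\circ h\in H(Z'Z)$.
This associative product makes $H(Z)$ a bimodule over $H(\one)=\caT$.
\end{definition}

By the Yoneda lemma, giving $h\in H(Z)$ is the same as giving linear maps
$\caC(Y\to W)\to\caC(Y\to WZ)$, $f\mapsto f\cdot h$, natural in $W\in\caZ$.
Here $f\cdot h$ is adjoint to $(\tilde f\otimes1_Z)\circ h$, and
$f\cdot(h'h)=(f\cdot h')\cdot h$.
Thus any $\xi:YS\to SYZ$ in $\caC$ defines an element $[\xi]\in H(Z)$ by
\begin{equation}\label{eq:bracket}
  f\cdot[\xi]=\tr_S\big(\sigma_{WZ,S}^{-1}\,(1_S\otimes f\otimes1_Z)\,\xi\big).
\end{equation}
Graphically, $[\xi]$ is obtained by joining the two $S$ legs around the back of a
tube.
The following rules are standard (compare \cite{Mug03,HPT16}).
We check them because of the additional $Z$ leg.

\begin{lemma}\label{lem:tube}
\leavevmode
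\begin{enumerate}
\item[(a)] For $\xi:YS\to S'YZ$ and $g:S'\to S$, we have
  $[\xi(1_Y\otimes g)]=[(g\otimes1_{YZ})\xi]$.
\item[(b)] For $\xi:YS\to SYZ$ and $\eta:YS'\to S'YZ'$, we have
  \[
    [\eta][\xi]=\big[(1_S\otimes\eta\otimes1_Z)(1_{SY}\otimes\sigma_{Z,S'})
    (\xi\otimes1_{S'})\big].
  \]
\item[(c)] The map $\bigoplus_{c\in\Irr(\caC)}\caC(Yc\to cYZ)\to H(Z)$,
  $(\xi_c)\mapsto\sum_c[\xi_c]$, is bijective.
\item[(d)] The one-step rotation $r:=[1_{X^{k+1}}:YX\to XY]\in\caT$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use naturality of $\sigma$ and cyclicity of the partial trace in
\eqref{eq:bracket}.

(b) Put $V=WZ'Z$. Pulling the $Z$ strand over the closed $S'$ strand gives
\[
  (f\cdot[\eta])\otimes1_Z=\tr_{S'}\big(\sigma_{V,S'}^{-1}
  (1_{S'}\otimes f\otimes1_{Z'Z})(\eta\otimes1_Z)(1_Y\otimes\sigma_{Z,S'})\big).
\]
Substitute this into the formula for $(f\cdot[\eta])\cdot[\xi]$.
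The two traces combine to $\tr_{SS'}$, and the two inverse half-braidings combine
to $\sigma_{V,SS'}^{-1}$ by \eqref{eq:hexagon}.

(c) The assignment
$\xi\mapsto\hat\xi=(1_{cY}\otimes\sigma_{Z,\bar c})(\xi\otimes1_{\bar c})
(1_Y\otimes\coev_c)$
is a bijection $\caC(Yc\to cYZ)\to\caC(Y\to cY\bar cZ)$.
By \eqref{eq:adjunction} and the identity
$(\ev_c\otimes1_Z)(1_c\otimes\sigma_{Z,\bar c})
=(1_Z\otimes\ev_c)(\sigma_{Z,c}^{-1}\otimes1_{\bar c})$,
we have $(\tilde f_c\otimes1_Z)\hat\xi=f\cdot[\xi]$.
Hence $\sum_c[\xi_c]$ is the morphism adjoint to $(\hat\xi_c)_c:Y\to PZ$.

(d) By (b), $r^k=[1_{YY}]$. Cyclicity and naturality give
\[
  f\cdot r^k=\tr_Y\big(\sigma_{W,Y}^{-1}(1_Y\otimes f)\big)
  =\tr_W\big(\sigma_{W,W}^{-1}(f\otimes1_W)\big)=\theta_W^{-1}f .
\]
Thus $r^k=\theta_P^{-1}$ is invertible.
\end{proof}

\section{Compactified Algebra by Twisted Commutators}\label{sec:wrap}
The idea is to wind the whole line around the tube as a helix, with site $i+k$
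directly above site $i$.
An operator of any length can then be drawn on the tube.
Sliding an operator up by one turn produces the relation
$a\xi\sim\xi\,\tau^k(a)$, and we will see that there are no others.

Let $J=(p,q]$ be an interval with at least $k$ sites.
An element $\xi\in M(Z)_J$ is a morphism $YS\to SYZ$ with $S=X^{q-p-k}$, so it
defines an element $[\xi]_J\in H(Z)$.
Let $J'=(q-k,q']$ with $q'\ge q$, so that $J$ and $J'$ share exactly $k$ sites.
Then Lemma \ref{lem:tube}(b) reads
\begin{equation}\label{eq:stack}
  [\eta\xi]_{J\cup J'}=[\eta]_{J'}\,[\xi]_J
\end{equation}
for $\xi$ supported in $J$ and $\eta$ supported in $J'$, one of them in $\caA$ and
the other in $M(Z)$.
Taking one factor to be the identity on $k+1$ sites, we obtain
\[
  [\xi]_{(p,q+1]}=r\,[\xi]_{(p,q]},\qquad [\xi]_{(p-1,q]}=[\xi]_{(p,q]}\,r .
\]
Therefore the following definition does not depend on the interval.

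\begin{definition}
The \underline{wrapping map} $\pi:M(Z)\to H(Z)$ is given by
\[
  \pi(\xi)=r^{k-q}\,[\xi]_{(p,q]}\,r^{p},\qquad \xi\in M(Z)_{(p,q]},\quad q-p\ge k.
\]
The space of \underline{twisted commutators} is
$\caK(Z)=\operatorname{span}\{a\xi-\xi\,\tau^k(a)\mid a\in\caA,\ \xi\in M(Z)\}$.
\end{definition}

\begin{theorem}\label{thm:wrap}
Let $k\ge1$ and $Z\in\caZ$.
\begin{enumerate}
\item The map $\pi:M(Z)\to H(Z)$ is surjective with kernel $\caK(Z)$.
\item If $\xi$ is supported in $(-\infty,q]$ and $\eta$ in $(q-k,\infty)$, one of
  them in $\caA$ and the other in $M(Z)$, then $\pi(\eta\xi)=\pi(\eta)\pi(\xi)$.
\item For $a\in\caA$, $\xi\in M(Z)$, and all sufficiently large $N$,
  \[
    \pi(a)\pi(\xi)=\pi\big(\tau^{Nk}(a)\,\xi\big),\qquad
    \pi(\xi)\pi(a)=\pi\big(\xi\,\tau^{-Nk}(a)\big).
  \]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\xi\in M(Z)_{(p,q]}$, with the interval so long that $S=X^{q-p-k}$
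contains every simple object.
For $g\in\End_\caC(S)$, the operator $a=g\otimes1_Y\in\caA_{(p,q-k]}$ satisfies
$\tau^k(a)=1_Y\otimes g$.
Hence
\begin{equation}\label{eq:slide}
  a\xi-\xi\,\tau^k(a)=(g\otimes1_{YZ})\xi-\xi(1_Y\otimes g),
\end{equation}
which $\pi$ annihilates by Lemma \ref{lem:tube}(a).
Every pair $(a,\xi)$ has this form on a large interval, so
$\caK(Z)\subseteq\ker\pi$.

Choose isometries $v_i:c_i\to S$ with $c_i\in\Irr(\caC)$ and
$\sum_iv_iv_i^*=1_S$, and one isometry $w_c:c\to S$ for each $c\in\Irr(\caC)$.
Put
\[
  \xi_c=\sum_{i:\,c_i=c}(v_i^*\otimes1)\,\xi\,(1\otimes v_i)\in\caC(Yc\to cYZ).
\]
Lemma \ref{lem:tube}(a) gives $[\xi]_{(p,q]}=\sum_c[\xi_c]$.
Applying \eqref{eq:slide} with $g=w_{c_i}v_i^*$ to each summand gives
\[
  \xi=\sum_i\xi\,(1\otimes v_iw_{c_i}^*)(1\otimes w_{c_i}v_i^*)
  \equiv\sum_c(w_c\otimes1)\,\xi_c\,(1\otimes w_c^*)\pmod{\caK(Z)}.
\]
If $\pi(\xi)=0$, then every $\xi_c$ vanishes by Lemma \ref{lem:tube}(c), and so
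$\xi\in\caK(Z)$.
Finally, $[(w_c\otimes1)\zeta(1\otimes w_c^*)]=[\zeta]$ for any
$\zeta:Yc\to cYZ$, so $\pi$ is surjective by Lemma \ref{lem:tube}(c).

(2) Enlarge the supports to $J=(p,q]$ and $J'=(q-k,q']$. By \eqref{eq:stack},
\[
  \pi(\eta\xi)=r^{k-q'}[\eta]_{J'}\,r^{q-k}\cdot r^{k-q}[\xi]_J\,r^p
  =\pi(\eta)\pi(\xi).
\]

(3) Taking $Z=\one$ and $\xi=1$ in (1) gives $\pi(\tau^k(a))=\pi(a)$.
Now apply (2).
\end{proof}

Parts (1) and (3) describe $\caT$ and its bimodules $H(Z)$ purely in terms of
$\caA$, $M(Z)$, and $\tau^k$.
This answers Question \ref{q:intrinsic} and makes functoriality immediate.
Primes refer to a second fusion spin chain, which may equal the first.

\begin{corollary}\label{cor:functor}
Let $\alpha:\caA\to\caA'$ be a unital homomorphism with
$\alpha\tau^k=\tau^k\alpha$.
\begin{enumerate}
\item The formula $\pi(a)\mapsto\pi'(\alpha(a))$ defines an algebra homomorphism
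  $\beta=\Tube^k(\alpha):\caT\to\caT'$, functorial in $\alpha$.
\item A linear map $u:M(Z)\to M'(Z')$ with $u(a\xi b)=\alpha(a)u(\xi)\alpha(b)$
  induces a linear map $\bar u:H(Z)\to H'(Z')$ with
  $\bar u(t_1ht_2)=\beta(t_1)\bar u(h)\beta(t_2)$.
  It is bijective if $\alpha$ and $u$ are.
\end{enumerate}
\end{corollary}
\begin{proof}
The maps $\alpha$ and $u$ send twisted commutators to twisted commutators, so they
descend by Theorem \ref{thm:wrap}(1).
They respect the formulas in Theorem \ref{thm:wrap}(3), where we take $N$ large
enough for both chains.
If $\alpha$ and $u$ are bijective, their inverses descend too.
\end{proof}

\begin{remark}\label{rem:same}
On $k$ consecutive sites $(p,p+k]$, the map $\pi$ is the homomorphism
$a\mapsto r^{-p}I(a)r^p$.
It places $a$ at the corresponding sites of the tube, so on short intervals it is
the standard embedding used in \cite{Ike25}.
The map called $\Tube^k(\alpha)$ there is defined, for large $k$, by
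$\pi(a)\mapsto\pi'(\alpha(a))$ on generators $a$ of short support.
It therefore equals ours whenever it is defined.
\end{remark}

\section{Applications to Fusion Spin Chains}
\subsection{Obstruction to Implementation by QCA}\label{subsec:obstruction}
An automorphism of $\caT$ permutes its matrix blocks, which are labeled by the
simple objects of $\caZ$.
The bimodules $H(Z)$ record the fusion rules, and this determines the permutation
once we know where the unit goes.
Below, $\Rep(\caT)$ is the category of finite-dimensional right $\caT$-modules,
and $\gamma^*$ is the pullback along an automorphism $\gamma$ of $\caT$.

\begin{theorem}\label{thm:main}
Let $\caA=\caA(\caC,X)$ be a fusion spin chain such that $X^{\otimes n}$ contains
every simple object.
Let $k\ge n$, and let $\alpha$ be a QCA commuting with $\tau^k$.
Then $E=\caZ(I(X^{\otimes k})\to-):\caZ\to\Rep(\caT)$ is an equivalence, and there
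is an invertible object $L\in\caZ$ such that
\begin{enumerate}
\item $\Tube^k(\alpha^{-1})^*\circ E\cong E\circ\big(L\otimes\DHR(\alpha)(-)\big)$
  as functors;
\item $I(X^{\otimes k})\cong L\otimes\DHR(\alpha)\big(I(X^{\otimes k})\big)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $F=\DHR(\alpha)$ and $\beta=\Tube^k(\alpha)$.
The multiplicity of $W\in\Irr(\caZ)$ in $P$ is $m_W=\dim\caC(Y\to W)$, which is
positive because $k\ge n$.
Hence $\caT\cong\bigoplus_WM_{m_W}(\CC)$, and $E$ is an equivalence.
Let $e_W\in\caT$ be the projection onto the $W$-isotypic part of $P$.
The automorphism $\beta$ permutes these minimal central idempotents, so there is a
permutation $\lambda$ of $\Irr(\caZ)$ with
\[
  \beta(e_W)=e_{\lambda(W)},\qquad m_{\lambda(W)}=m_W .
\]

For $V,W,Z\in\Irr(\caZ)$, the definition of $H(Z)$ gives
\[
  \dim e_VH(Z)e_W=m_Vm_W\dim\caZ(W\to V\otimes Z).
\]
By Lemma \ref{lem:u} and Corollary \ref{cor:functor}, this space is isomorphic to
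$e_{\lambda(V)}H(FZ)e_{\lambda(W)}$.
Cancelling $m_Vm_W$, we obtain
\[
  \dim\caZ(W\to V\otimes Z)=\dim\caZ\big(\lambda(W)\to\lambda(V)\otimes FZ\big).
\]
Take $V=\one$ and put $L=\lambda(\one)$.
The left-hand side becomes $\delta_{W,Z}$, so
\begin{equation}\label{eq:lambda}
  L\otimes FZ\cong\lambda(Z)\qquad\text{for all }Z\in\Irr(\caZ).
\end{equation}
The choice $Z=\lambda^{-1}(\one)$ shows that $L$ is invertible.

Now $E(W)$ is the simple module on which $e_W$ acts as the identity.
Its pullback along $\beta^{-1}$ is therefore $E(\lambda(W))\cong E(L\otimes FW)$.
Linear functors between finitely semisimple categories are naturally isomorphic
when they agree on simple objects up to isomorphism, which proves (1).
For (2), equation \eqref{eq:lambda} gives
\[
  L\otimes FP\cong\bigoplus_W\lambda(W)^{\oplus m_W}
  =\bigoplus_W\lambda(W)^{\oplus m_{\lambda(W)}}\cong P. \qedhere
\]
\end{proof}

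A translation-equivariant QCA commutes with every $\tau^k$, and
$\max\{14n+4s,\,6n+12s\}>n$.
In view of Remark \ref{rem:same}, parts (1) and (2) thus contain Theorem 4.8 and
Corollary 4.9 of \cite{Ike25}, respectively.
The smaller bound lets us test the basic example there on a single site.

\begin{example}[{compare \cite[Example 4.10]{Ike25}}]
Let $\caC=\Rep(\ZZ/2\ZZ)$ and $X=\one^{\oplus a}\oplus\chi^{\oplus b}$, where
$\chi$ is the sign character and $a,b\ge1$. Then $n=1$ and
\[
  I(X)\cong(\one\oplus m)^{\oplus a}\oplus(e\oplus em)^{\oplus b}.
\]
This object is invariant under tensoring with $m$.
By Theorem \ref{thm:main}, so is $\DHR(\alpha)(I(X))$ for any
translation-equivariant QCA $\alpha$.
If $\DHR(\alpha)$ exchanges $e$ and $m$, then $\one$ and $m$ occur in
$\DHR(\alpha)(I(X))$ with multiplicities $a$ and $b$.
Hence the $e$-$m$ swap cannot be implemented by such a QCA unless $a=b$.
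\end{example}

\subsection{Comparison with Compactification by Local Presentation}
\label{subsec:presentation}
We finish by recovering \cite[Theorem 4.3]{Ike25}, which identifies $\caT$ with an
algebra defined by generators and relations.
We first restate that definition for the group $k\ZZ$.

\begin{definition}[\cite{Ike25}]
Fix $\delta\ge1$ and $T\ge D$.
Let $Q$ be the universal unital algebra with unital homomorphisms
$j_U:\caA_U\to Q$, for $U\subseteq\ZZ$ with $\diam U\le T$, such that
\begin{enumerate}
\item[(i)] if $d(U,V)\le\delta$, every relation between $\caA_U$ and $\caA_V$ in
  $\caA$ holds between their images;
\item[(ii)] if $d(U+k\ZZ,V+k\ZZ)>\delta$, the images of $\caA_U$ and $\caA_V$
  commute;
\item[(iii)] $j_{U+k}\circ\tau^k=j_U$.
\end{enumerate}
The \underline{compactified algebra} $\Cpt^{k\ZZ}_{D,T}(\caA,\delta)$ is the
subalgebra of $Q$ generated by the $j_U(\caA_U)$ with $\diam U\le D$.
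\end{definition}

By (i), the maps $j_U$ are compatible with inclusions, so we write $j$ for all of
them.
Note that $j(\caA_U)$ and $j(\caA_V)$ commute whenever $U$ and $V$ are disjoint
modulo $k$: either (ii) applies, or (i) applies after a translation allowed by
(iii).

\begin{proposition}
If $D\ge n$, $T\ge2n$, and $k>2T+\delta$, then $j(a)\mapsto\pi(a)$ defines an
isomorphism $\Cpt^{k\ZZ}_{D,T}(\caA,\delta)=Q\to\caT$.
\end{proposition}
\begin{proof}
The map $\pi$ satisfies (iii) and is a homomorphism on any $k$ consecutive sites.
It satisfies (i) because $\diam(U\cup V)\le2T+\delta<k$.
For (ii), we may assume that $U$ and $V$ are intervals, and translate $V$ by a
multiple of $k$ so that both lie in $k$ consecutive sites.
This gives a homomorphism $\Psi:Q\to\caT$. We construct its inverse.

For $S=X^n$, multiplication
$\End(SR')\otimes_{\End(S)}\End(RS)\to\End(RSR')$ is bijective.
Indeed, after bending legs it becomes the composition map
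\[
  \caC(S\to SR'\bar R')\otimes_{\End(S)}\caC(\bar RRS\to S)
  \to\caC(\bar RRS\to SR'\bar R'),
\]
which is bijective since $S$ contains every simple object.
Put $B_i=(i,i+n+1]$.
By induction, $\caA_{B_p\cup\dots\cup B_q}$ is the tensor product of
$\caA_{B_q},\dots,\caA_{B_p}$, balanced over consecutive overlaps.
Hence
\[
  \varphi(a_q\cdots a_p)=j(a_q)\cdots j(a_p),\qquad a_l\in\caA_{B_l},
\]
defines a linear map $\varphi:\caA\to Q$.
It agrees with $j$ on intervals of diameter at most $T$.

Let $a\in\caA_{B_i}$ and $\xi=a_q\cdots a_p$ with $p\le i$ and $q\ge i+k$.
The operator $a$ commutes with $a_l$ for $l>i+n$, and $a\,a_{i+n}\cdots a_i$ is
supported in $B_i\cup\dots\cup B_{i+n}$, which has diameter $2n\le T$.
This gives the first formula below, and the second is its mirror image:
\begin{align*}
  \varphi(a\xi)&=j(a_q)\cdots j(a_{i+n+1})\;j(a)\;j(a_{i+n})\cdots j(a_p),\\
  \varphi(\xi\,\tau^k(a))&=j(a_q)\cdots j(a_{i+k-n})\;j(a)\;
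    j(a_{i+k-n-1})\cdots j(a_p).
\end{align*}
The two agree, because $B_l$ is disjoint from $B_i$ modulo $k$ for $i+n<l<i+k-n$.
Since the $\caA_{B_i}$ generate $\caA$, it follows that $\varphi$ annihilates
$\caK(\one)$.
By Theorem \ref{thm:wrap}(1), $\varphi=\Phi\circ\pi$ for a linear map
$\Phi:\caT\to Q$.

By construction, $\varphi(ba)=\varphi(b)\varphi(a)$ when $b$ is supported far to
the right of $a$, so $\Phi$ is multiplicative by Theorem \ref{thm:wrap}(3).
The homomorphism $\Phi\Psi$ fixes the generators of $Q$, and $\Psi\Phi$ fixes
$\pi(a_q\cdots a_p)=\pi(a_q)\cdots\pi(a_p)$.
Thus $\Phi=\Psi^{-1}$.
Finally, the image of $\Phi$ lies in $\Cpt^{k\ZZ}_{D,T}(\caA,\delta)$ because
$\diam B_i=n\le D$.
\end{proof}

For the usual involution on $\caT$, the element $r$ is unitary and
$I(a^*)=I(a)^*$, so this is a $*$-isomorphism.
The faithfulness statement of \cite[Corollary 4.5]{Ike25} also follows.
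Write $\pi_k$ for the wrapping map of circumference $k$.

\begin{corollary}
The map $a\mapsto(\pi_k(a))_k$ embeds the algebra $\caA$ into
$\prod_k\Tube_\caC(X^{\otimes k})\big/\bigoplus_k\Tube_\caC(X^{\otimes k})$.
A translation-equivariant endomorphism $\alpha$ is determined by the endomorphism
$(\Tube^k(\alpha))_k$ of this quotient.
\end{corollary}
\begin{proof}
For a finite interval $J$ and $k\ge\#J$, the map $\pi_k$ is a homomorphism on
$\caA_J$.
It is injective there by Lemma \ref{lem:tube}(c), applied to the summand
$c=\one$.
The embedding intertwines $\alpha$ with $(\Tube^k(\alpha))_k$ by Corollary
\ref{cor:functor}.
\end{proof}

\end{document}
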